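\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand\C{\mathbb{C}}
\newcommand\dom{\mathscr{D}}
\newcommand\dd{\mathfrak{d}}
\newcommand\DD{\mathfrak{D}}
\newcommand\PP{\mathfrak{P}}
\newcommand\db{\bar\partial}
\newcommand\bs{\mathbf{s}}
\newcommand\loc{\mathrm{loc}}
\let\epsilon=\varepsilon

\begin{document}

\title[Limits of regular Dirac and Pauli operators]{On the limits of Dirac and Pauli operators\\ with regular magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
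\maketitle

\begin{abstract}
\noindent We find all resolvent limits of planar Dirac and Pauli operators whose smooth magnetic fields tend to an arbitrary compactly supported measure, for instance to a field with several Aharonov-Bohm solenoids. A limit is given by one Stieltjes function at each solenoid, which acts as an energy dependent boundary condition, and every such function occurs. We compute exactly how much oppositely directed flux must concentrate at the solenoid to produce a given function. Below a sharp threshold all regularizations lead to the same self-adjoint operator.
\end{abstract}

\section{Introduction}

A smooth magnetic field in the plane determines its Dirac and Pauli operators up to gauge. An Aharonov-Bohm (AB) solenoid~\cite{ab} does not, because a boundary condition has to be imposed at the singular point. Persson~\cite{per2} described the local Dirac extensions for several solenoids by one angle $\tau_j$ at each of them. He compared their squares with the Pauli operator of Erd\H{o}s and Vougalter~\cite{ervo} and with the Maximal Pauli operator~\cite{gegr,per}, and left open which of these is physically correct. All Pauli extensions for one solenoid are listed in~\cite{bcf}.

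A real solenoid is a thin regular field, so one should ask what the limits of regular operators are. This has been studied for particular families of fields. Hagen~\cite{ha} found that in a thin tube only the spin component attracted by the field becomes singular. Tamura~\cite{ta} proved norm resolvent convergence of the Dirac operator when a fixed smooth profile is scaled to a point, and showed that scalar potentials can change the limit. Bordag and Voropaev~\cite{bovo} and Borg and Pul\'e~\cite{bopu} reached further extensions of a single Pauli component by varying the gyromagnetic ratio of a radial tube.

Here we answer the question for the purely magnetic operators, without assuming any symmetry, scaling or sign of the approximating fields. The limit field may be any compactly supported measure. We prove that the possible limits are exactly those given by a boundary condition
\[
c_+=i\lambda s(\lambda^2)\,c_-,\qquad s(E)=b+\int_{[0,\infty)}\frac{d\rho(y)}{y-E},
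\]
at each solenoid (Theorem~\ref{thm:main}). Here $c_\pm$ are the coefficients of the singular terms of the two components, $\lambda$ is the spectral parameter, and $b\ge0$, $\rho\geq0$ are arbitrary; $s=\infty$ is allowed. Only $s=0$ and $s=\infty$ give self-adjoint operators. In all other cases a part of the wave function is stored inside the solenoid.

The second main result (Theorem~\ref{thm:cost}) tells which fields give which limit. Let the solenoid have intensity $\alpha>0$ with fractional part $a\ne0$. Then the least negative flux, divided by $2\pi$, that has to concentrate at the solenoid in order to produce $s$ is
\[
\#\supp\rho+(1-a)\mathbf 1_{b>0}.
\]
Thus Hagen's operator is the limit of every regularization with opposite flux below $1-a$, and this fails at $1-a$. We also prove that the operator of~\cite{ervo} is a norm resolvent limit of regular ones whenever less than one flux quantum of each sign concentrates at every point (Theorem~\ref{thm:norm}).

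Several ingredients are classical. The limits are generalized resolvents~\cite{akgl}, of the kind that Pavlov~\cite{pav} used as models of point interactions with internal structure. The construction of the fields rests on the continued fractions of Stieltjes strings~\cite{kakr}. The passage to the limit is a form of compensated compactness~\cite{mur}, and it uses the local theory of~\cite{ervo}. The lower bound for the flux depends on an inequality that is uniform in the field (Lemma~\ref{lem:key}). We derive it from the Ohsawa-Takegoshi theorem~\cite{ot,dem} and a selection of discs modelled on Cartan's lemma.

Section~\ref{sec:dirac} treats the Dirac operator. In Section~\ref{sec:pauli} we pass to the Pauli operator and go through the extensions that have been proposed.

\section{The Dirac operator with singular magnetic field}
\label{sec:dirac}

We write $z=x_1+ix_2$, $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. The open disc with centre $c$ and radius $r$ is $D(c,r)$, and $D_r=D(0,r)$. Integrals where no measure is shown are Lebesgue integrals, and scalar products are linear in the first argument. For a real measure $\nu=\nu^+-\nu^-$ put $U^\nu(z)=\int\log|z-\zeta|\,d\nu(\zeta)$. If $\nu\ge0$ has compact support and mass $\theta>0$, then $e^{U^\nu}$ is locally bounded, and Jensen's inequality gives
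\begin{equation}\label{eq:jensen}
e^{-pU^\nu(z)}\le\frac1\theta\int|z-\zeta|^{-p\theta}\,d\nu(\zeta),\qquad p>0.
\end{equation}
The right side is locally integrable if $p\theta<2$, with a bound depending only on $p\theta$ and the region.

The magnetic field is $B=2\pi\beta$, where $\beta$ is a finite real measure with compact support, and $h=U^\beta$. Let $\Lambda=\{z_j\}$ be a finite set that contains all atoms of $\beta$ of modulus at least $1$. Put $\alpha_j=\beta(\{z_j\})$ and $H_j=h-\alpha_j\log|z-z_j|$. By~\eqref{eq:jensen}, $e^{\pm h}\in L_{2,\loc}(\C\setminus\Lambda)$, and for each $p<\infty$ the functions $e^{\pm H_j}$ lie in $L_p$ near $z_j$. As in~\cite{per2}, we use the actions
\[
q_+u=-2ie^h\db(e^{-h}u),\qquad q_-v=-2ie^{-h}\partial(e^hv),\qquad
\dd=\dd^h=\begin{pmatrix}0&q_-\\ q_+&0\end{pmatrix},
\]
with distributional derivatives on $\C\setminus\Lambda$. Let $\dom_\pm=\{u\in L_2: q_\pm u\in L_2\}$ and $\dom=\dom_+\oplus\dom_-$. The spin flip $V(\psi_+,\psi_-)=(\overline{\psi_-},\overline{\psi_+})$ satisfies $V\dd^h=-\dd^{-h}V$. In local arguments the point under consideration is put at the origin and the index $j$ is dropped.

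\subsection{Boundary values at the solenoids}

\begin{defn}
A point $z_j\in\Lambda$ is a \emph{solenoid} if there is an integer $\ell_j$ such that both $e^h|z-z_j|^{-\ell_j-1}$ and $e^{-h}|z-z_j|^{\ell_j}$ lie in $L_2$ near $z_j$. We then put $a_j=\alpha_j-\ell_j$.
\end{defn}

The integer $\ell_j$ is unique, since $|z|^{-2}$ is not integrable, and H\"older's inequality shows that $0\le a_j\le1$. Every $z_j$ with $\alpha_j\notin\mathbb Z$ is a solenoid, with $\ell_j=\lfloor\alpha_j\rfloor$. If $\alpha_j\in\mathbb Z$ and $H_j$ is bounded near $z_j$, then $z_j$ is not a solenoid.

Let the origin be a solenoid, and let $\varphi$ be a real cut-off function with small support that equals $1$ near $0$. For $u\in\dom_+$ and $v\in\dom_-$ define
\[
c_+(u)=-\frac1\pi\int\db\big(\varphi z^{\ell}e^{-h}u\big),\qquad
c_-(v)=-\frac1\pi\int\partial\big(\varphi\bar z^{-\ell-1}e^{h}v\big),
\]
the derivatives being taken off the origin. These functionals do not depend on $\varphi$, and they are bounded in the graph norm by the Cauchy-Schwarz inequality. We write $c(\psi)=(c_+(\psi_+),c_-(\psi_-))$. The spinor
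\begin{equation}\label{eq:model}
\chi=\varphi\cdot\big(x\,e^hz^{-\ell-1},\ y\,e^{-h}\bar z^{\ell}\big),\qquad x,y\in\C,
\end{equation}
belongs to $\dom$ and has $c(\chi)=(x,y)$. The spin flip replaces $\ell$ by $-\ell-1$, $a$ by $1-a$, and $(c_+,c_-)$ by $(\overline{c_-},\overline{c_+})$. Sums over $j$ below are taken over the solenoids.

\begin{lemma}\label{lem:product}
For $u\in\dom_+$ and $v\in\dom_-$ we have, as distributions on $\C$,
\begin{equation}\label{eq:product}
\db(u\bar v)=\frac i2\big(q_+u\,\bar v-u\,\overline{q_-v}\big)+\pi\sum_jc^j_+(u)\overline{c^j_-(v)}\,\delta_{z_j}.
\end{equation}
If the origin is a solenoid with $a<1$, then for $\epsilon>0$ and small $t$
\begin{equation}\label{eq:cbound}
|c_+(u)|\le C_\epsilon t^{-a-\epsilon}\big(\|u\|_{L_2(D_t)}+t\|q_+u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
We work near the origin. The spin flip preserves~\eqref{eq:product}, so at a solenoid we may assume $a<1$. At another point of $\Lambda$ let $\ell=\alpha$, and outside $\Lambda$ let $\ell=0$. Near the origin all atoms of $\frac1{2\pi}\Delta\tilde h$, where $\tilde h=h-\ell\log|z|$, have modulus less than $1$. We use two facts about such potentials from~\cite[Theorems 2.2 and 2.5]{ervo}. First,
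\begin{equation}\label{eq:A2}
\|e^{\tilde h}\|_{L_2(D_t)}\|e^{-\tilde h}\|_{L_2(D_t)}\le Ct^2 .
\end{equation}
Second, a function $g$ of small support with $\|e^{-\tilde h}g\|+\|e^{-\tilde h}\partial g\|<\infty$, the derivative being taken on all of $\C$, is a limit of $C_0^\infty$ functions in this norm.

Put $f=z^\ell e^{-h}u$ and $g=\bar z^{-\ell}e^hv$, so that $f\bar g=u\bar v$. Off $\Lambda$ we have $\db f=F$, where $|F|=\frac12e^{-\tilde h}|q_+u|$. Both $f$ and $F$ are integrable near $0$. The difference between $f$ and the Cauchy transform of $F$ is integrable and holomorphic in a punctured disc, so it has at most a simple pole. Hence $\db f=F+\pi c\,\delta_0$ for a constant $c$. It equals $c_+(u)$ at a solenoid, and it is zero if $0\notin\Lambda$. Testing with a cut-off function at scale $t$ gives
\begin{equation}\label{eq:res}
|c|\le C\|e^{-\tilde h}\|_{L_2(D_t)}\big(t^{-1}\|u\|_{L_2(D_t\setminus D_{t/2})}+\|q_+u\|\big).
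\end{equation}
This proves~\eqref{eq:cbound}, because $\|e^{-\tilde h}\|_{L_2(D_t)}\le C_\epsilon t^{1-a-\epsilon}$ by H\"older's inequality.

Multiply~\eqref{eq:res} by $t^{-1}\|e^{\tilde h}\|_{L_2(D_t)}$, use~\eqref{eq:A2}, and sum the squares over $t=2^{-n}$. It follows that $c\neq0$ is possible only if $e^{\tilde h}/z\in L_2$ near $0$. So $c=0$ except at a solenoid. In the same way $\partial g$ can contain a point mass only if $e^{-\tilde h}/z\in L_2$. That would make the origin a solenoid with the integer $\ell-1$, which is excluded by our choice of $\ell$.

We may therefore approximate $\varphi g$ by smooth functions $g_n$ in the norm above. We have $\db(f\bar g_n)=F\bar g_n+f\,\overline{\partial g_n}+\pi c\,\overline{g_n(0)}\,\delta_0$, and all products of functions converge in $L_1$. At a solenoid $e^{\tilde h}/z\in L_2$, so $g_n(0)=-\frac1\pi\int\partial g_n/\bar z$ tends to $c_-(v)$. This gives~\eqref{eq:product}.
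\end{proof}

Since $u\bar v\in L_1(\C)$, we may integrate~\eqref{eq:product} over the plane. This yields Green's formula
\begin{equation}\label{eq:green}
\langle\dd\psi,\psi'\rangle-\langle\psi,\dd\psi'\rangle=2\pi i\sum_j\big(c_+^j\overline{c'^j_-}+c_-^j\overline{c'^j_+}\big),\qquad \psi,\psi'\in\dom,
\end{equation}
where $c^j=c^j(\psi)$ and $c'^j=c^j(\psi')$.

\begin{remark}
For the fields of~\cite{per2}, with $0<\alpha_j<1$, the extension $\DD^{\boldsymbol\tau}$ is given by $c_+^j=im_jc_-^j$ with the real constant
\[
m_j=e^{-2H_j(z_j)}\frac{\sigma(1-\alpha_j)}{\sigma(\alpha_j)}\cot\frac{\tau_j}2,\qquad\sigma(\alpha)=2^\alpha\Gamma(\alpha).
\]
\end{remark}

\subsection{Limits of regular Dirac operators}

Let $A_k$ be smooth bounded real vector potentials and $B_k=\curl A_k$. The operators $\DD_k=\sigma\cdot(-i\nabla+A_k)$ are self-adjoint on $(H^1)^2$. We denote their off-diagonal entries by $q_\pm^k$ and put $R_k(\lambda)=(\DD_k-\lambda)^{-1}$.

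\begin{defn}
The sequence $(A_k)$ is a \emph{regularization} of $B$ if there are smooth real functions $h_k$ such that $e^{\pm h_k}\to e^{\pm h}$ in $L_{2,\loc}(\C\setminus\Lambda)$, and such that on each compact subset of $\C\setminus\Lambda$ we have $A_k=(-\partial_2h_k,\partial_1h_k)$ for large $k$.
\end{defn}

This covers the following two situations.

(a) Let $\beta_k\in C_0^\infty$ have supports in a fixed disc and converge weakly to $\beta$ as measures, and let $A_k$ be generated by $h_k=U^{\beta_k}$. Along a subsequence, $\beta_k^\pm$ converge weakly to finite measures $\mu^\pm$. Let $\Lambda$ contain the finitely many points where $\mu^+$ or $\mu^-$ has an atom of size at least $1$. Then $h_k\to h$ in $L_{1,\loc}$. By~\eqref{eq:jensen}, near each point outside $\Lambda$ the functions $e^{\pm h_k}$ are bounded in some $L_p$ with $p>2$. So the subsequence is a regularization.

(b) A regularization may be changed arbitrarily in discs that shrink to $\Lambda$. Thus, in a suitable gauge, all families of shrinking flux tubes with convergent fluxes are included, even if their total variation is unbounded.

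Let $\mathcal S$ be the set of Stieltjes functions
\begin{equation}\label{eq:stieltjes}
s(E)=b+\int_{[0,\infty)}\frac{d\rho(y)}{y-E},\qquad b\ge0,\quad\rho\ge0,\quad\int\frac{d\rho(y)}{1+y}<\infty,
\end{equation}
together with the constant $\infty$, for which we put $b=\infty$ and $\rho=0$. The functions $m(\lambda)=\lambda s(\lambda^2)$ with $s\ne\infty$ are exactly the odd Nevanlinna functions. By this we mean the holomorphic functions on $\C\setminus\mathbb R$ with $\im\lambda\,\im m\ge0$, $m(\bar\lambda)=\overline{m(\lambda)}$ and $m(-\lambda)=-m(\lambda)$. Indeed, the measure in the Nevanlinna representation of such a function is even, and symmetrizing the integrand gives~\eqref{eq:stieltjes}. The map $m\mapsto-1/m$ corresponds to the involution $\tilde s(E)=-1/(Es(E))$ of $\mathcal S$.

Given a family $\bs=(s_j)$ in $\mathcal S$, one function for each solenoid, and $\lambda\notin\mathbb R$, consider the problem
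\begin{equation}\label{eq:bvp}
\psi\in\dom,\qquad(\dd-\lambda)\psi=\phi,\qquad c_+^j(\psi_+)=i\lambda s_j(\lambda^2)\,c_-^j(\psi_-).
\end{equation}
For $s_j=\infty$ the condition means $c_-^j=0$. If $\phi=0$, then~\eqref{eq:green} gives $\im\lambda\|\psi\|^2=2\pi\sum_j\re(c_+^j\overline{c_-^j})$. The two sides have opposite signs, so $\psi=0$. Thus there is at most one solution, which we denote by $R^{\bs}(\lambda)\phi$. Its existence is part of the next theorem. The spin flip replaces each $s_j$ by $\tilde s_j$.

\begin{thm}\label{thm:main}
\textup{(i)} Every regularization of $B$ has a subsequence for which there is a unique family $\bs$ such that $R_k(\lambda)\to R^{\bs}(\lambda)$ weakly for all $\lambda\notin\mathbb R$. For each $\phi$ the spinors $R_k(\lambda)\phi$ converge strongly in $L_{2,\loc}(\C\setminus\Lambda)$.

\textup{(ii)} Every family $\bs$ is obtained from some regularization with $B_k\in C_0^\infty$.

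\textup{(iii)} The convergence is strong if and only if all $s_j\in\{0,\infty\}$. In that case $R^{\bs}$ is the resolvent of a self-adjoint operator.
\end{thm}

Part (ii) is proved in Section~\ref{sec:construction}. For the other parts we need two lemmas.

\begin{lemma}\label{lem:cc}
Let $u_k,v_k\in H^1$, and suppose that $u_k\rightharpoonup u$, $v_k\rightharpoonup v$ and that $q_+^ku_k$, $q_-^kv_k$ converge weakly in $L_2$. Then $u\in\dom_+$ and $v\in\dom_-$, the last two limits are $q_+u$ and $q_-v$, and $u_k\bar v_k\to u\bar v$ in $L_{1,\loc}(\C)$. Moreover, $u_k\to u$ and $v_k\to v$ locally in measure.
\end{lemma}

\begin{proof}
Off $\Lambda$ the functions $f_k=e^{-h_k}u_k$ and $\db f_k=\frac i2e^{-h_k}q_+^ku_k$ are locally products of a strongly and a weakly convergent sequence in $L_2$. They therefore converge as distributions to the products of the limits. The same holds for $g_k=e^{h_k}v_k$ and $\partial g_k$. This proves the first two claims.

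If $w_k$ and $\db w_k$ are bounded in $L_{1,\loc}$, then $w_k$ is precompact in $L_{1,\loc}$, since $\varphi w_k=\frac1{\pi z}*\db(\varphi w_k)$. Applied to $f_k$ and $\bar g_k$, this gives the convergence in measure. It also applies to $u_k\bar v_k$ on all of $\C$, because
\begin{equation}\label{eq:productk}
\db(u_k\bar v_k)=\frac i2\big(q_+^ku_k\,\bar v_k-u_k\,\overline{q_-^kv_k}\big)
\end{equation}
is bounded in $L_1(\C)$.
\end{proof}

We have $\|R_k(\lambda)\|\le|\im\lambda|^{-1}$. By Vitali's theorem we may pass to a subsequence such that $R_k(\lambda)\to R(\lambda)$ weakly for all $\lambda\notin\mathbb R$. The limit is holomorphic and satisfies
\begin{equation}\label{eq:sym}
R(\lambda)^*=R(\bar\lambda),\qquad\sigma_3R(\lambda)\sigma_3=-R(-\lambda).
\end{equation}
By Lemma~\ref{lem:cc}, $R(\lambda)\phi\in\dom$ and $(\dd-\lambda)R(\lambda)\phi=\phi$.

Let $\psi_k=R_k(\lambda)\phi\rightharpoonup\psi$ and $\psi'_k=R_k(\lambda')\phi'\rightharpoonup\psi'$. Let the measures $\omega_\pm$ be local weak limits, along any subsequence, of $\psi_{k,\pm}\overline{\psi'_{k,\pm}}-\psi_\pm\overline{\psi'_\pm}$.

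\begin{lemma}\label{lem:defect}
With $c^j=c^j(\psi)$ and $c'^j=c^j(\psi')$,
\begin{equation}\label{eq:defect}
\lambda\omega_--\bar\lambda'\omega_+=-2\pi i\sum_jc_+^j\overline{c'^j_-}\,\delta_{z_j},\qquad
\bar\lambda'\omega_--\lambda\omega_+=2\pi i\sum_jc_-^j\overline{c'^j_+}\,\delta_{z_j}.
\end{equation}
\end{lemma}

\begin{proof}
Take $u_k=\psi_{k,+}$ and $v_k=\psi'_{k,-}$ in~\eqref{eq:productk}. The bracket becomes
\[
\lambda\psi_{k,-}\overline{\psi'_{k,-}}-\bar\lambda'\psi_{k,+}\overline{\psi'_{k,+}}+\phi_-\overline{\psi'_{k,-}}-\psi_{k,+}\overline{\phi'_+}.
\]
The last two terms converge weakly, and the left side of~\eqref{eq:productk} tends to $\db(\psi_+\overline{\psi'_-})$ by Lemma~\ref{lem:cc}. Subtracting~\eqref{eq:product} gives the first identity. For the second, exchange $\psi$ and $\psi'$ and take complex conjugates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(i)} and \textup{(iii)}]
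For $\psi'_k=\psi_k$ the measures $\omega_\pm$ are non-negative, and the imaginary part of the first identity in~\eqref{eq:defect} reads
\begin{equation}\label{eq:loss}
\im\lambda\,(\omega_++\omega_-)=-2\pi\sum_j\re\big(c_+^j\overline{c_-^j}\big)\,\delta_{z_j}.
\end{equation}
This proves the strong convergence away from $\Lambda$.

Fix a solenoid and let $L(\lambda)=\{c(R(\lambda)\phi):\phi\in (L_2)^2\}\subset\C^2$. By~\eqref{eq:loss}, the indefinite form $\im\lambda\,\re(c_+\overline{c_-})$ is non-positive on $L(\lambda)$. Hence $\dim L(\lambda)\le1$. We claim that
\begin{equation}\label{eq:nondeg}
c(R(\lambda)\phi)\ne0\quad\text{for some }\phi=(\phi_+,0).
\end{equation}
Suppose not, and let $\chi$ be as in~\eqref{eq:model}. For such $\phi$, \eqref{eq:green} and~\eqref{eq:sym} give
\[
\langle\phi,\chi\rangle=\langle R(\lambda)\phi,(\dd-\bar\lambda)\chi\rangle=\langle\phi,R(\bar\lambda)(\dd-\bar\lambda)\chi\rangle .
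\]
So $\eta=\chi-R(\bar\lambda)(\dd-\bar\lambda)\chi$ has $\eta_+=0$. Since $(\dd-\bar\lambda)\eta=0$, also $\bar\lambda\eta_-=q_+\eta_+=0$. Hence $c(\chi)\in L(\bar\lambda)$. But $c(\chi)$ is an arbitrary vector in $\C^2$, which is a contradiction.

Thus $L(\lambda)$ is a line $c_+=im(\lambda)c_-$, where $m(\lambda)\in\C\cup\{\infty\}$, and $\im\lambda\,\im m\ge0$ if $m$ is finite. The map $\lambda\mapsto R(\lambda)\phi$ is holomorphic in the graph norm, so $m$ is holomorphic as a map into the Riemann sphere. For $\lambda'=\bar\lambda$ the left sides in~\eqref{eq:defect} coincide. Hence $c_+\overline{c'_-}+c_-\overline{c'_+}=0$, that is, $m(\bar\lambda)=\overline{m(\lambda)}$. The second relation in~\eqref{eq:sym} gives $m(-\lambda)=-m(\lambda)$. By the open mapping theorem, $m$ is either identically $\infty$ or finite everywhere. Therefore $m(\lambda)=\lambda s(\lambda^2)$ for a unique $s\in\mathcal S$, and (i) is proved.

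If the convergence is strong, then $\omega_\pm=0$. By~\eqref{eq:loss} each $m_j$ is then a real constant or $\infty$, and since it is odd, $s_j\in\{0,\infty\}$. Conversely, in this case the boundary conditions do not depend on $\lambda$. They define a symmetric operator by~\eqref{eq:green}, and it is self-adjoint because~\eqref{eq:bvp} is always solvable. Weak convergence of resolvents of self-adjoint operators to such a resolvent is strong.
\end{proof}

We record one more consequence of~\eqref{eq:defect}. Let $\lambda,\lambda'$ lie in the open first quadrant, put $E=\lambda^2$ and $E'=\lambda'^2$, and suppose that the origin is a solenoid with $s\ne\infty$. Inserting the boundary condition and eliminating $\omega_-$, we find that near the origin
\begin{equation}\label{eq:gram}
\omega_+=2\pi\,\lambda c_-\,\overline{\lambda'c'_-}\;\frac{s(E)-\overline{s(E')}}{E-\bar E'}\,\delta_0
=2\pi\,\lambda c_-\,\overline{\lambda'c'_-}\int\frac{d\rho(y)}{(y-E)(y-\bar E')}\;\delta_0 .
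\end{equation}

\subsection{The flux needed for a boundary condition}

For a solenoid with $\ell_j\geq0$ define the \emph{opposite flux} of a regularization and the \emph{cost} of $s\in\mathcal S$ by
\[
n_j=\lim_{r\to0}\liminf_{k\to\infty}\frac1{2\pi}\int_{D(z_j,r)}B_k^-,\qquad
\kappa_j(s)=\#\supp\rho+(1-a_j)\mathbf 1_{b>0}.
\]
Both may be infinite. For $\ell_j<0$ we make the same definitions after a spin flip, that is, with $B_k^+$, $\tilde s$ and $1-a_j$ in place of $B_k^-$, $s$ and $a_j$.

\begin{thm}\label{thm:cost}
If $R_k(\lambda)\to R^{\bs}(\lambda)$ weakly for all $\lambda\notin\mathbb R$, then $n_j\ge\kappa_j(s_j)$ at every solenoid. For every $\bs$ there is a regularization with this limit for which equality holds at all solenoids.
\end{thm}

In particular, fields of bounded total variation produce exactly the rational Stieltjes functions, together with $\infty$.

\begin{cor}\label{cor:universal}
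Suppose that all solenoids have non-integer intensities. Suppose also that $n_j<1-(|\alpha_j|-\lfloor|\alpha_j|\rfloor)$ for all of them, with $\limsup$ in place of $\liminf$ in the definition of $n_j$. Then the whole sequence $\DD_k$ converges in the strong resolvent sense to the operator with $c_+^j=0$ where $\alpha_j>0$ and $c_-^j=0$ where $\alpha_j<0$. The statement is false if equality is allowed.
\end{cor}

\begin{proof}
For $\alpha_j>0$ the function $s=0$ is the only one whose cost is below $1-a_j$, and $s=\infty$ has cost $1-a_j$. Apply Theorems~\ref{thm:main} and~\ref{thm:cost} to subsequences. For the last claim use the fields of Section~\ref{sec:construction}, whose bound on the opposite flux holds for the $\limsup$.
\end{proof}

The lower bound in Theorem~\ref{thm:cost} rests on the next lemma. Its constants do not depend on the positive part of the field.

\begin{lemma}\label{lem:key}
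Let $N\ge0$ be an integer, $0\le\varkappa<\vartheta<1$, $0<\delta<1-\vartheta$ and $0<t\le\frac12$. Let $q_+$ be the spin-up action of a smooth vector potential $A$, and let $\nu$ be the restriction of $\frac1{2\pi}(\curl A)^-$ to $D_1$. Assume that
\[
\nu(D_t)\ge N\vartheta,\qquad\nu(D_1)\le N\vartheta+\varkappa .
\]
Then every subspace of $C_0^\infty(D_1)$ of dimension $N+1$ contains a function $u\ne0$ with
\begin{equation}\label{eq:key}
\|u\|_{L_2(D_t)}\le Ct^{1-\varkappa-\delta}\|q_+u\|,\qquad C=C(N,\vartheta,\delta).
\end{equation}
If $N=0$, there are $p>2$ and $C$, depending only on $\varkappa$, such that $\|u\|_{L_p}\le C\|q_+u\|$ for all $u\in C_0^\infty(D_1)$.
\end{lemma}

We use the following case of the Ohsawa-Takegoshi theorem. If $S$ is subharmonic in $D_1$ and $z\in D_1$, there is a holomorphic function $G$ in $D_1$ with $G(z)=1$ and
\begin{equation}\label{eq:OT}
\int_{D_1}|G(\zeta)|^2e^{-2S(\zeta)}|\zeta-z|^{2\delta-2}\le C_\delta\,e^{-2S(z)} .
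\end{equation}
Demailly~\cite{dem} proves this with the larger weight $|w|^{-2}(\log|w|)^{-2}$, where $w=(\zeta-z)/(2e)$.

\begin{proof}
After a gauge transformation, $q_+u=-2ie^H\db(e^{-H}u)$ in $D_1$ with a smooth function $H$. The function $H+U^\nu$ is continuous and subharmonic in $D_1$.

\emph{Step 1: selection of discs.} Put $\nu^{(1)}=\nu$. For $i=1,\dots,N$ let $D(w_i,r_i)$ be a disc of least radius that has $\nu^{(i)}$-mass $\vartheta$. Let $\nu_i$ be the restriction of $\nu^{(i)}$ to this disc, and put $\nu^{(i+1)}=\nu^{(i)}-\nu_i$. Since $\nu^{(i)}(D_t)\ge\vartheta$, such discs exist and $r_1\le\dots\le r_N\le t$. The remainder $\nu_0=\nu^{(N+1)}$ has mass at most $\varkappa$. Put
\[
\varrho_i(z)=|z-w_i|+r_i,\qquad L=\sum_{i=1}^N\log\varrho_i,\qquad W=\vartheta L-U^\nu .
\]
The function $L$ is subharmonic. We claim that
\begin{equation}\label{eq:W}
W\ge-\log2\ \text{ in }D_1,\qquad
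\sup_\zeta\int_{D_t}e^{2W(z)}|z-\zeta|^{-2\delta}\le Ct^{2-2\varkappa-2\delta},
\end{equation}
where the integration is in $z$.

For $\zeta\in D(w_i,r_i)$ we have $|z-\zeta|\le\varrho_i(z)\le|z-\zeta|+2r_i$. Hence
\[
0\le\vartheta\log\varrho_i(z)-U^{\nu_i}(z)\le\log3+\int_0^{r_i}\nu_i(D(z,r))\frac{dr}r .
\]
Moreover, in $D_1$,
\[
-\log2\le-U^{\nu_0}(z)\le\varkappa\log\frac1t+\int_0^t\nu_0(D(z,r))\frac{dr}r .
\]
The lower bounds give the first claim. Now add the upper bounds. The measures that contribute at radius $r$ sum to $\nu^{(i)}$, where $i$ is the first index with $r_i>r$, or to $\nu_0$ if there is no such index. By the minimality of $r_i$, their mass in $D(z,r)$ is at most $\vartheta$. It is also at most $r^2M(z)$, where $M(z)=\sup_{r}r^{-2}\nu(D(z,r))$. Therefore
\[
e^{2W}\le Ct^{-2\varkappa}\max(1,t^2M)^{\vartheta}.
\]
By the Hardy-Littlewood inequality, the set $\{M>y\}$ has area at most $C/y$. So $\int_{D_t}\max(1,t^2M)^{p\vartheta}\le Ct^2$ if $p\vartheta<1$. H\"older's inequality with $\vartheta<1/p<1-\delta$ completes the proof of~\eqref{eq:W}.

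\emph{Step 2: a Cauchy formula.} Let $K\subset D_1$ be a closed disc about $0$ that contains $D_t$ and the supports of the functions in the given subspace. Put $S=H+U^\nu+(1-\vartheta)L$. This function is subharmonic, and $H+L=S+W$. For each $z\in K$ take $G_z$ as in~\eqref{eq:OT}. We need the estimate only on $K$. Approximating by polynomials with rational coefficients, normalized at $z$, we may thus choose $G_z$ measurably in $z$.

Let $\zeta_i\in D(w_i,r_i)$ be distinct points and $P(z)=\prod_{i=1}^N(z-\zeta_i)$, so that $|P|\le e^L$. If $u$ vanishes at all $\zeta_i$, then $e^{-H}uG_z/P$ is bounded and has compact support. The Cauchy-Pompeiu formula for this function gives
\begin{equation}\label{eq:cauchy}
|u(z)|\le\frac{e^{H(z)+L(z)}}{2\pi}\int_K\frac{|q_+u(\zeta)|\,e^{-H(\zeta)}|G_z(\zeta)|}{|P(\zeta)|\,|z-\zeta|}.
\end{equation}

\emph{Step 3: averaging over the zeros.} The action $q_+$ is injective on $C_0^\infty(D_1)$. Choose a basis $u_0,\dots,u_N$ of the subspace that is orthonormal for the norm $\|q_+u\|$ and orthogonal in $L_2(D_t)$. Let $\sigma$ be the least of the numbers $\sigma_l=\|u_l\|_{L_2(D_t)}$. We must bound $\sigma$, and may assume $\sigma>0$. Put
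\[
\Phi=\Big(\sum_l|q_+u_l|^2\Big)^{1/2},\qquad\Psi=\Big(\sum_l\sigma_l^{-2}|u_l|^2\Big)^{1/2}.
\]
Then $\|\Phi\|^2=\|\Psi\|^2_{L_2(D_t)}=N+1$. If $u$ is in the subspace and $\|q_+u\|=1$, then $|q_+u|\le\Phi$ and $|u|\le\|u\|_{L_2(D_t)}\Psi$. Hence $\sigma\le\|u\|_{L_2(D_t)}\le\int_{D_t}\Psi|u|$.

For each choice of the $N$ points $\zeta_i$, some such $u$ vanishes at all of them. Inserting~\eqref{eq:cauchy} and replacing $|q_+u|$ by $\Phi$, we get an upper bound for $\sigma$ in which $u$ no longer occurs. Average this bound over independent points $\zeta_i$, uniformly distributed in $D(w_i,r_i)$. The mean of $|\zeta-\zeta_i|^{-1}$ is at most $C/\varrho_i(\zeta)$, so the mean of $|P(\zeta)|^{-1}$ is at most $Ce^{-L(\zeta)}$. Thus
\[
\sigma\le C\int_{D_t}\Psi(z)e^{W(z)}\int_K\Phi(\zeta)e^{-W(\zeta)}\frac{e^{S(z)-S(\zeta)}|G_z(\zeta)|}{|z-\zeta|}.
\]
By~\eqref{eq:OT} and the first part of~\eqref{eq:W}, the inner integral is at most $C(\int\Phi(\zeta)^2|z-\zeta|^{-2\delta})^{1/2}$. The Cauchy-Schwarz inequality in $z$ and the second part of~\eqref{eq:W} now give~\eqref{eq:key}.

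If $N=0$, then $P=1$ and $L=0$, and~\eqref{eq:cauchy} gives
\[
|u(z)|^2\le Ce^{-2U^\nu(z)}\int|q_+u(\zeta)|^2|z-\zeta|^{-2\delta}.
\]
Take $p>2$ with $p(\varkappa+\delta)<2$. The $L_p$ bound follows from Minkowski's inequality and~\eqref{eq:jensen}, applied to $\nu$ plus a point mass $\delta$ at $\zeta$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cost}]
After a spin flip we may assume that $\ell\ge0$. Let $n<\infty$ and $N=\lfloor n\rfloor$. If $n<\kappa(s)$, we are in one of the following cases.

{\bf Case I}: $\#\supp\rho\ge N+1$.

{\bf Case II}: $\#\supp\rho=N$, $b>0$ and $n-N<1-a$.

Choose $\vartheta$ close to $1$, $\delta<1-\vartheta$ and a small $\epsilon>0$ such that $\varkappa=n+\epsilon-N\vartheta<\vartheta$. In Case II we also require that $\varkappa+\delta+a+\epsilon<1$. Fix a small $r$ and pass to a subsequence such that $\frac1{2\pi}\int_{D_r}B_k^-\le n+\epsilon$. For each $t>0$ we have $\frac1{2\pi}\int_{D_t}B_k^-\ge N\vartheta$ when $k$ is large. So Lemma~\ref{lem:key}, rescaled to $D_r$, applies.

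Assume first that $s\neq\infty$. Take distinct $\lambda_0,\dots,\lambda_N$ in the open first quadrant, and put $E_l=\lambda_l^2$. By~\eqref{eq:nondeg} and density there are $\phi_l\in (C_0^\infty)^2$ with $\lambda_lc_-((R^{\bs}(\lambda_l)\phi_l)_-)=1$. For $\xi\in\C^{N+1}$ let
\[
u_k^\xi=\sum_l\xi_l\,(R_k(\lambda_l)\phi_l)_+\rightharpoonup u^\xi,\qquad Q_\xi(y)=\sum_l\frac{\xi_l}{y-E_l}.
\]
The functions $u_k^\xi$ are smooth, and $\|u_k^\xi\|+\|q_+^ku_k^\xi\|\le C|\xi|$. By~\eqref{eq:gram} and the boundary condition,
\[
\lim_{k\to\infty}\|u_k^\xi\|^2_{L_2(D_t)}=\|u^\xi\|^2_{L_2(D_t)}+2\pi\int|Q_\xi|^2d\rho,\qquad
c_+(u^\xi)=ib\sum_l\xi_l+i\int Q_\xi\,d\rho .
\]
Let $\varphi\in C_0^\infty(D_r)$ equal $1$ near $0$. For small $t$ and large $k$, Lemma~\ref{lem:key} gives a unit vector $\xi$ with $\|u_k^\xi\|_{L_2(D_t)}\le Ct^{1-\varkappa-\delta}$. (If the functions $\varphi u_k^\xi$ span fewer than $N+1$ dimensions, this is trivial.) Letting $k\to\infty$, we obtain unit vectors $\xi(t)$ with
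\[
\|u^{\xi(t)}\|^2_{L_2(D_t)}+2\pi\int|Q_{\xi(t)}|^2d\rho\le Ct^{2(1-\varkappa-\delta)} .
\]
Let $\xi$ be a limit point of $\xi(t)$ as $t\to0$. Then $Q_\xi$ vanishes on $\supp\rho$. The numerator of $Q_\xi$ is a non-zero polynomial of degree at most $N$, so Case I is impossible.

In Case II, \eqref{eq:cbound} gives $|c_+(u^{\xi(t)})|\le Ct^{1-\varkappa-\delta-a-\epsilon}\to0$. Hence $b\sum_l\xi_l=0$. The numerator of $Q_\xi$ then has degree at most $N-1$, and it has $N$ zeros. This is again impossible.

If $s=\infty$, we are in Case II with $N=0$. Choose $u_k=(R_k(i)\phi)_+\rightharpoonup u$ with smooth $\phi$ and $c_+(u)\ne0$. Lemma~\ref{lem:key} gives $\|u\|_{L_2(D_t)}\le Ct^{1-\varkappa-\delta}$, which contradicts~\eqref{eq:cbound}.
\end{proof}

\subsection{Construction of the regular fields}
\label{sec:construction}

We first build the inside of one solenoid.

\begin{lemma}\label{lem:core}
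Let $\ell\ge0$ be an integer, $0<a<1$ and $H\in\mathbb R$. Let $s\ne\infty$ be a Stieltjes function whose measure $\rho$ consists of $N$ atoms in $(0,\infty)$. For every $\epsilon>0$ there is a radial $\gamma\in C_0^\infty(D_\epsilon)$ with
\[
\int\gamma=\ell+a,\qquad\int\gamma^-\le N+(1-a)\mathbf 1_{b>0},
\]
and with the following property. For $h=H+U^\gamma$ and $\lambda\notin\mathbb R$, the equation $\dd^h\chi=\lambda\chi$ has a smooth non-zero solution
\[
\chi=\big(ie^hz^{-\ell-1}Z(r),\ e^{-h}\bar z^\ell Y(r)\big),\qquad r=|z|,
\]
such that $Z(\epsilon)/Y(\epsilon)\to\lambda s(\lambda^2)$ as $\epsilon\to0$, locally uniformly in $\lambda$. Moreover,
\begin{equation}\label{eq:coremass}
\im\lambda\int_{D_\epsilon}|\chi|^2=2\pi\im\big(Z(\epsilon)\overline{Y(\epsilon)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $p_-=e^{-2h}r^{2\ell+2}$ and $p_+=e^{2h}r^{-2\ell}$. The equation for $\chi$ is
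\begin{equation}\label{eq:ode}
rZ'=\lambda p_-Y,\qquad rY'=-\lambda p_+Z .
\end{equation}
It gives $r(\im Z\bar Y)'=\im\lambda\,(p_-|Y|^2+p_+|Z|^2)$, and hence~\eqref{eq:coremass}. Let $\Phi(r)=rh'(r)=\int_{D_r}\gamma$. Then
\[
rp_-'=2(\ell+1-\Phi)p_-,\qquad rp_+'=2(\Phi-\ell)p_+,
\]
and $\int\gamma^-$ is the total decrease of $\Phi$.

By the theorem of Stieltjes (see~\cite{kakr}), there are positive numbers $b_i,d_i$ with
\[
s(E)=b+\cfrac1{-d_1E+\cfrac1{b_1+\dots+\cfrac1{-d_NE+\cfrac1{b_N}}}}\;.
\]
We define a step function $\Phi$, going inwards. For $r\ge\epsilon/2$ let $\Phi=\ell+a$. At $r=\epsilon/2$ we then have $p_-=O(\epsilon^{2-2a})$ and $p_+=O(\epsilon^{2a})$. Next come intervals corresponding to $b,d_1,b_1,\dots,d_N,b_N$, the first being omitted if $b=0$.

On the interval for $b_i$ (or $b$) let $\Phi=\ell+1$. Then $p_-$ is constant and $p_+$ is proportional to $r^2$. Choose the length so that $\int p_-\,dr/r=b_i$. On the interval for $d_i$ let $\Phi=\ell$. Then $p_+$ is constant and $p_-$ is proportional to $r^2$. Choose the length so that $\int p_+\,dr/r=d_i$. On the remaining interval $(0,r_0)$ let $\Phi=0$. The total decrease of $\Phi$ is $N+(1-a)\mathbf 1_{b>0}$.

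Neither $p_+$ nor $p_-$ increases as we go inwards from $\epsilon/2$ to $r_0$. So on each of these intervals the integral that was not prescribed tends to zero with $\epsilon$. By Gronwall's inequality, the transfer matrices of~\eqref{eq:ode} tend to
\[
\begin{pmatrix}1&\lambda b_i\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-\lambda d_i&1\end{pmatrix},
\]
and the transfer matrix of $(\epsilon/2,\epsilon)$ tends to the identity. On $(0,r_0)$ the function $h$ is constant, and the regular solution is $Y=r^{-\ell}J_\ell(\lambda r)$, $Z=e^{-2h}r^{\ell+1}J_{\ell+1}(\lambda r)$. Thus $Z(r_0)/Y(r_0)=O(p_-(r_0))\to0$.

The two matrices act on $w=Z/(\lambda Y)$ by $w\mapsto w+b_i$ and $1/w\mapsto1/w-d_i\lambda^2$. Starting from $w=0$, they produce $s(\lambda^2)$. Finally, round off the steps monotonically on very short intervals. This keeps the total decrease of $\Phi$ and changes the solution arbitrarily little.
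\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(ii)} and of the equality in Theorem~\ref{thm:cost}]
We describe the construction at a solenoid with $\ell_j\ge0$. If $\ell_j<0$, make it for the flipped data and reverse the sign of the field.

Choose functions $s_{j,k}$ as in Lemma~\ref{lem:core} that converge pointwise to $s_j$. If $s_j=\infty$, take $s_{j,k}=k$. Otherwise keep $b$, move an atom of $\rho$ at $0$ to $1/k$, and discretize $\rho$ if its support is infinite. Let $a_{j,k}\in(0,1)$ tend to $a_j$, and put $\alpha_{j,k}=\ell_j+a_{j,k}$. At the other points of $\Lambda$ put $\alpha_{j,k}=\alpha_j$. Let $\beta_{0,k}$ be a mollification of $\beta_0=\beta-\sum_\Lambda\alpha_j\delta_{z_j}$, and put
\[
\hat h_k=U^{\beta_{0,k}}+\sum_\Lambda\alpha_{j,k}\log|z-z_j| .
\]
If the mollification is fine enough, then $e^{\pm\hat h_k}\to e^{\pm h}$ in $L_{2,\loc}(\C\setminus\Lambda)$, and near each solenoid
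\begin{equation}\label{eq:outer}
e^{\hat h_k}z^{-\ell-1}\to e^hz^{-\ell-1},\qquad e^{-\hat h_k}\bar z^\ell\to e^{-h}\bar z^\ell\qquad\text{in }L_2 .
\end{equation}
Indeed, for fixed $a_{j,k}$ the mollification can be removed by~\eqref{eq:jensen} and H\"older's inequality. The limit $a_{j,k}\to a_j$ is then taken by dominated convergence.

The function $H_{j,k}=\hat h_k-\alpha_{j,k}\log|z-z_j|$ is smooth near $z_j$. Choose $\epsilon_k\to0$ so small that it varies by less than $1/k$ on $D(z_j,\epsilon_k)$. Let $\gamma_{j,k}$ be the field of Lemma~\ref{lem:core}, centred at $z_j$, for $s_{j,k}$, $a_{j,k}$, $H=H_{j,k}(z_j)$ and $\epsilon=\epsilon_k$. Decreasing $\epsilon_k$, we may assume that $Z/Y$ is within $1/k$ of $\lambda s_{j,k}(\lambda^2)$ for $|\lambda|\le k$ and $|\im\lambda|\ge1/k$. At the other points of $\Lambda$ let $\gamma_{j,k}$ be any smooth radial field in $D(z_j,\epsilon_k)$ with integral $\alpha_j$.

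Put $\beta_k=\beta_{0,k}+\sum_\Lambda\gamma_{j,k}$ and $h_k=U^{\beta_k}$. Outside the small discs we have $h_k=\hat h_k$, so this is a regularization. Since $\beta_0$ has no atoms in $\Lambda$, we have $n_j\le\kappa_j(s_j)$.

It remains to identify the limit $R$ of any convergent subsequence. Fix $\lambda$ and a solenoid at the origin. Normalize $(Z,Y)$ to be a unit vector at $r=\epsilon_k$, and continue it as a constant for $r\ge\epsilon_k$. Along a subsequence these constants converge to a unit vector $(Z_\infty,Y_\infty)$ with $Z_\infty/Y_\infty=\lambda s(\lambda^2)$. Put
\[
\chi_k=\varphi\cdot\big(ie^{h_k}z^{-\ell-1}Z,\ e^{-h_k}\bar z^\ell Y\big)\in(H^1)^2,
\]
and let $\chi$ be the spinor~\eqref{eq:model} with $(x,y)=(iZ_\infty,Y_\infty)$.

In $D_{\epsilon_k}$ the potential $h_k$ differs from that of Lemma~\ref{lem:core} by less than $1/k$. Hence $|(\DD_k-\lambda)\chi_k|\le C|\chi_k|/k$ there, and $\int_{D_{\epsilon_k}}|\chi_k|^2$ is bounded by~\eqref{eq:coremass}. Outside this disc, $\DD_k\chi_k$ consists only of the terms in which $\varphi$ is differentiated. By~\eqref{eq:outer} it follows that $\chi_k\rightharpoonup\chi$ and that $(\DD_k-\lambda)\chi_k\to(\dd-\lambda)\chi$ strongly.

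Therefore $\chi=R(\lambda)(\dd-\lambda)\chi$, so $(iZ_\infty,Y_\infty)\in L(\lambda)$. Thus $R=R^{\bs}$, and the whole sequence converges. The lower bound proved above gives $n_j=\kappa_j(s_j)$.
\end{proof}

\subsection{Convergence in norm}

\begin{thm}\label{thm:norm}
Let $\beta_k\in C_0^\infty$ have supports in a fixed disc and converge weakly to $\beta$ as measures. Assume that for every $z\in\C$ and both signs
\[
\lim_{r\to0}\limsup_{k\to\infty}\int_{D(z,r)}\beta_k^\pm<1 .
\]
Then the operators $\DD_k$ generated by $h_k=U^{\beta_k}$ converge in the norm resolvent sense to $\DD=\dd^h|_{\dom}$, defined with $\Lambda=\emptyset$. The inequality cannot be replaced by $\le1$.
\end{thm}

The square of $\DD$ is the Pauli operator with generating potential $h$ of~\cite{ervo}. The theorem applies, for example, to the mollifications of any $\beta$ whose atoms have modulus less than $1$.

\begin{proof}
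By Theorem~\ref{thm:main}, $\DD$ is self-adjoint and $R_k(\lambda)\to R(\lambda)=(\DD-\lambda)^{-1}$ strongly. It suffices to show that $\eta_k=(R_k(\lambda)-R(\lambda))\phi_k\to0$ whenever $\phi_k\rightharpoonup0$.

Put $\psi_k=R_k(\lambda)\phi_k$. Then $\psi_k\rightharpoonup0$, and by Lemma~\ref{lem:cc} it tends to zero locally in measure. The last statement of Lemma~\ref{lem:key} and its spin flip show that near each point $\psi_k$ is bounded in some $L_p$ with $p>2$. Hence $\psi_k\to0$ in $L_{2,\loc}$. The same holds for $R(\lambda)\phi_k$, since it is within $1/k$ of $R_{l}(\lambda)\phi_k$ for some large $l=l(k)$. So $\eta_k\to0$ in $L_{2,\loc}$.

Let $\varphi\in C_0^\infty$ equal $1$ near the fixed disc. On $\supp(1-\varphi)$ the potentials $A_k$ converge uniformly to the potential $A$ of $h$. Therefore
\[
(\DD-\lambda)(1-\varphi)\eta_k=i(\sigma\cdot\nabla\varphi)\eta_k+(1-\varphi)\,\sigma\cdot(A-A_k)\psi_k\to0,
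\]
and $(1-\varphi)\eta_k\to0$.

For the last claim take $\beta=\alpha\delta_0$ with $0<\alpha<1$, and the fields constructed above for $s=\infty$. Their positive part has mass $1$ and their negative part has mass $1-\alpha$, while $\DD$ corresponds to $s=0$.
\end{proof}

\section{The Pauli operator}
\label{sec:pauli}

Let $\PP_k=\DD_k^2=\PP_k^+\oplus\PP_k^-$. For $E=\lambda^2$, the resolvents $(\PP_k^\pm-E)^{-1}$ are the diagonal entries of $\lambda^{-1}R_k(\lambda)$. So Theorems~\ref{thm:main} and~\ref{thm:cost} describe all limits of the Pauli operators as well.

\subsection{Self-adjoint limits and spin-flip invariance}

\begin{thm}\label{thm:pauli}
Suppose that $R_k\to R^{\bs}$ weakly, and let $E\notin[0,\infty)$. Then $(\PP_k^+-E)^{-1}\phi$ and $(\PP_k^--E)^{-1}\phi$ converge weakly to the solutions $u$ and $v$ of
\begin{align*}
(q_-q_+-E)u&=\phi,& c_+^j(u)&=is_j(E)\,c_-^j(q_+u),\\
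(q_+q_--E)v&=\phi,& c_-^j(v)&=i\tilde s_j(E)\,c_+^j(q_-v).
\end{align*}
The operators $\PP_k^+$ have a self-adjoint strong resolvent limit if and only if each $s_j$ is a constant in $[0,\infty]$. The same holds for $\PP_k^-$ with $\tilde s_j$ in place of $s_j$. The operators $\PP_k$ have such a limit if and only if all $s_j\in\{0,\infty\}$, and it is then the square of the limit of $\DD_k$.
\end{thm}

\begin{proof}
The problem~\eqref{eq:bvp} with right side $(\phi,0)$ is equivalent to the first problem, through $\psi=(\lambda u,q_+u)$. If $\PP_k^+$ converges strongly, then the left side of~\eqref{eq:gram} vanishes for such right sides. By~\eqref{eq:nondeg} this forces $\rho_j=0$. Conversely, constant $s_j$ define a symmetric operator by~\eqref{eq:green}. It is self-adjoint because the problem is always solvable, and the convergence is then strong. The statements about $\PP_k^-$ follow by the spin flip. Finally, $s$ and $\tilde s=-1/(Es)$ are both constant only if $s\in\{0,\infty\}$.
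\end{proof}

\begin{cor}
For the fields of~\cite{per2}, the self-adjoint strong resolvent limits of regular Pauli operators are exactly the operators $(\DD^{\boldsymbol\tau})^2$ with all $\tau_j\in\{0,\pi\}$. In particular, the Friedrichs extension, the Maximal Pauli operator and the spin-flip invariant squares with $\tau_j\in\{\pi/2,3\pi/2\}$ are not such limits.
\end{cor}

\begin{proof}
The values $s_j=0$ and $s_j=\infty$ correspond to $\tau_j=\pi$ and $\tau_j=0$. On the domain of such a limit, exactly one of the functionals $c_\pm^j$ vanishes identically. For the Friedrichs extension both do, and for the other operators neither does.
\end{proof}

The two components of the Maximal Pauli operator are limits separately, the spin-up one with $s_j=\infty$ and the spin-down one with $s_j=0$. They cannot come from the same sequence of fields.

There is one limit with the spin-flip invariance of~\cite{per2}. For a single solenoid put $\hat m(\lambda)=\lambda s(\lambda^2)\sigma(a)/\sigma(1-a)$, which takes the place of $\cot(\tau/2)$. The spin flip replaces $\hat m$ by $-1/\hat m$. The only fixed point is $\hat m=i$ in the upper half-plane, so $s$ is a positive multiple of $(-E)^{-1/2}$. This boundary condition is not self-adjoint, and by~\eqref{eq:loss} the solenoid absorbs a part of the wave. Its cost is infinite.

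\subsection{Discussion}

Table~\ref{tab} collects the main cases.

\begin{table}[!ht]
\caption{\label{tab}Limits at a solenoid of intensity $\alpha>0$ with fractional part $a\neq0$.}
\begin{center}
\begin{tabular}{l|ll}
$s(E)$ & converges strongly & least opposite flux\\
\hline
$0$ \ ($\tau=\pi$) & $\DD_k$, $\PP_k^+$, $\PP_k^-$ & $0$\\
$b\in(0,\infty)$ & $\PP_k^+$ & $1-a$\\
$\infty$ \ ($\tau=0$) & $\DD_k$, $\PP_k^+$, $\PP_k^-$ & $1-a$\\
$-\rho_0/E$, $\rho_0>0$ & $\PP_k^-$ & $1$\\
other rational, $N$ poles & none & $N+(1-a)\mathbf 1_{b>0}$\\
not rational & none & $\infty$
\end{tabular}
\end{center}
\end{table}

If physical means obtainable from regular magnetic fields, the question left in~\cite{per2} has the following answer. A tube whose field has one sign, or whose opposite flux is below the threshold of Corollary~\ref{cor:universal}, is described by $\tau=\pi$ when its flux is positive and by $\tau=0$ when it is negative. This holds whatever the shape of the tube and whatever the surrounding field. The rule respects the reversal $B\mapsto-B$, but it is not periodic in the flux, so the sign has to be recorded before the intensities are normalized. For $\alpha>0$ it agrees with the normalization to $[-1/2,1/2)$ of~\cite{ervo} exactly when $a<1/2$.

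At and above the threshold the flux alone no longer determines the limit, and the additional information that survives is exactly the function $s$. These conclusions concern purely magnetic fields with gyromagnetic ratio $2$. Scalar potentials~\cite{ta} or an anomalous magnetic moment~\cite{bovo,bopu} break the second symmetry in~\eqref{eq:sym}, or the identity $\PP_k=\DD_k^2$, and can lead to other limits.

\end{document}
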